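\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Brunn-Minkowski inequality for $\theta$-convolution bodies]{The optimal Brunn-Minkowski inequality for $\theta$-convolution bodies in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi_n(\theta)$ be the largest constant for which
$$
|K+_\theta L|^\frac1n\geq\varphi_n(\theta)\big(|K|^\frac1n+|L|^\frac1n\big)
$$
holds for all convex bodies $K,L\subseteq\R^n$, where $K+_\theta L$ is their $\theta$-convolution body. For every $\varepsilon>0$ and $n\geq n_0(\varepsilon)$ we determine $\varphi_n$ exactly on $[\varepsilon^n,1]$, with all the equality cases. The extremal bodies are ellipsoids below a threshold $\theta_n=(\frac35+o(1))^n$ and simplices above it. We also show that this description is false in dimensions $2$ and $3$.
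\end{abstract}

\maketitle

\section{Introduction}

The Minkowski sum of two convex bodies $K,L\subseteq\R^n$ consists of the points $z$ for which $K$ meets $z-L$, and the Brunn-Minkowski inequality \cite[Theorem 7.1.1]{Sch} states that $|K+L|^\frac1n\geq|K|^\frac1n+|L|^\frac1n$. Requiring a definite amount of overlap leads to the $\theta$-convolution bodies
$$
K+_\theta L=\{z\in K+L\,:\,|K\cap(z-L)|\geq\theta M(K,L)\},\qquad 0\leq\theta\leq1,
$$
where $M(K,L)=\max_z|K\cap(z-L)|$. Alonso-Guti\'errez, Jim\'enez and Villa \cite{AJV} asked for the largest function $\varphi_n$ such that all pairs of convex bodies satisfy
$$
|K+_\theta L|^\frac1n\geq\varphi_n(\theta)\big(|K|^\frac1n+|L|^\frac1n\big),
$$
and showed that $\varphi_n(\theta)\geq1-\theta^\frac1n$.

Two examples bound $\varphi_n$ from above. If $K=-L$ is a simplex, the constant is $A_n(1-\theta^\frac1n)$, where $A_n=\frac12\binom{2n}{n}^\frac1n\to2$. If $K=L=B$ is the Euclidean unit ball, it is $b_n(\theta^\frac1n)$, where $b_n(s)\in[0,1]$ is given by
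$$
\int_{b_n(s)}^1(1-y^2)^\frac{n-1}{2}dy=s^n\int_0^1(1-y^2)^\frac{n-1}{2}dy
$$
and tends to $\sqrt{1-s^2}$ as $n\to\infty$. Hence
$$
\varphi_n(\theta)\leq\Phi_n(\theta):=\min\left\{b_n(\theta^\frac1n),\ A_n(1-\theta^\frac1n)\right\}.
$$
Since $b_n$ is concave, for large $n$ the two terms agree at exactly one $\theta_n\in(0,1)$. The first is the smaller one for $\theta<\theta_n$, and $\theta_n^{1/n}\to\frac35$.

Alonso-Guti\'errez and Mart\'in Go\~ni \cite[Theorem 1.1]{AM} proved that simplices are extremal for $\theta\geq(\frac34)^n$, and gave a non-sharp bound for smaller $\theta$. Recently, Mart\'in Go\~ni \cite{MG} improved that bound and extended the sharp range to an interval whose left endpoint is $(\frac23-o(1))^n$. He noted that balls prevent an extension beyond $(\frac35+o(1))^n$, and left open where the range ends. In high dimensions we answer this question, and we also find the exact value of $\varphi_n$ on the other side of the threshold.

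\begin{thm}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $n_0$ such that, for $n\geq n_0$, $\varepsilon^n\leq\theta\leq1$ and any convex bodies $K,L\subseteq\R^n$,
$$
|K+_\theta L|^\frac1n\geq\Phi_n(\theta)\big(|K|^\frac1n+|L|^\frac1n\big).
$$
Thus $\varphi_n=\Phi_n$ on $[\varepsilon^n,1]$. For $\varepsilon^n\leq\theta<1$, equality holds if and only if either $\theta\leq\theta_n$ and $K,-L$ are translates of one ellipsoid, or $\theta\geq\theta_n$ and $K,-L$ are translates of one simplex.
\end{thm}

\begin{rmk}
In particular, for large $n$ the sharp inequality of \cite{AM} holds for all $K,L$ if and only if $\theta\geq\theta_n$.
\end{rmk}

For the remaining values of $\theta$ we do not obtain the exact constant, but only the following estimate.

\begin{thm}\label{thm:small}
If $n\geq2$ and $0\leq s\leq\frac1{10}$, then
$$
b_n(s)-\frac{768}{n^2}\big(1-b_n(s)\big)\leq\varphi_n(s^n)\leq b_n(s).
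$$
\end{thm}

As $1-b_n(s)\leq s$, the two theorems give $\varphi_n=(1-o(n^{-2}))\Phi_n$ uniformly on $[0,1]$. It is natural to guess that $\varphi_n=\Phi_n$ in every dimension. This is false.

\begin{thm}\label{thm:low}
There are arbitrarily small $\theta>0$ with $\varphi_2(\theta)<\Phi_2(\theta)$. Moreover, $\varphi_3(\frac7{125})<\Phi_3(\frac7{125})=\frac45$.
\end{thm}

\begin{rmk}
Our proof gives no explicit value of $n_0$, and it remains open whether $n_0$ can be chosen independently of $\varepsilon$.
\end{rmk}

From now on volume is normalized so that $|B|=1$, which does not affect the statements above. Write $g_{K,L}(z)=|K\cap(z-L)|$, let $G(r)$ be the value of $g_{B,B}$ on the sphere of radius $r$, and let $\cR(c)=\int_{\R^n\setminus cB}g_{B,B}$. If $|K|=|L|=1$ and $|E|=c^n$, the Riesz-Sobolev inequality (see \cite{Ch}) says that
\begin{equation}\label{eq:Riesz}
\cD(K,L,E):=\frac{1}{c^nG(c)}\left(\int_{\R^n\setminus E}g_{K,L}-\cR(c)\right)\geq0.
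\end{equation}
Its use for covariograms goes back to Kiener \cite{Ki}, but it controls only averages of $|K+_\theta L|$ over $\theta$; see also \cite{H}. Our main tool passes from the average to a single level when \eqref{eq:Riesz} is nearly an equality.

\begin{thm}\label{thm:tool}
For infinitely many $n$, let $K_n,L_n,E_n\subseteq\R^n$ be convex bodies with $|K_n|=|L_n|=1$ and $|E_n|=c_n^n$. Assume that $c_n$ has a limit in $(\sqrt2,2)$ and that $\cD(K_n,L_n,E_n)\to0$. Then, for all large $n$,
$$
\sup_{z\notin\operatorname{int}E_n}g_{K_n,L_n}(z)\geq G(c_n),
$$
with equality only if $K_n$ and $L_n$ are translates of one ellipsoid.
\end{thm}

Several ideas in the proofs come from earlier work. The reduction to a neighborhood of the balls by a Steiner flow, followed by an expansion in spherical harmonics, is the scheme of Christ's stability theorem \cite{Ch}, whose constants depend on $n$. Splitting a perturbation by size to control the dependence on the dimension is in the spirit of \cite{DEFFL}. The supporting line argument for simplices, with its convexity in the slope, is from \cite{MG}. A second variation of convolution bodies at the disc was computed by Haddad \cite{H}, who showed that discs do not \emph{maximize} their area.

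Section \ref{sec:prelim} collects the background material, and Section \ref{sec:tool} is devoted to Theorem \ref{thm:tool}. Theorems \ref{thm:main} and \ref{thm:small} are proved in Section \ref{sec:BM}, and Theorem \ref{thm:low} in Section \ref{sec:low}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|x\|$ for the Euclidean norm, $\sigma$ for the uniform probability on $S^{n-1}$, and $\|f\|_p$ for the norm of $L^p(\sigma)$. If $0\in\operatorname{int}K$, then $\rho_K$ and $\|\cdot\|_K$ are the radial function and the gauge of $K$, and $u_K=n\log\rho_K$. In the coordinates $x=e^{q/n}\omega$ we have $dx=e^q\,dq\,d\sigma(\omega)$, so $|K|=\int e^{u_K}d\sigma$. For $t\in\R^2$ we put $|t|=\max\{|t_1|,|t_2|\}$. When working with sequences indexed by the dimension we usually omit the index, and $o(\cdot)$, $O(\cdot)$ refer to $n\to\infty$.

\subsection{The generalized covariogram function}
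The function $g_{K,L}=\one_K*\one_L$ is continuous, is $\frac1n$-concave on $K+L$, and has integral $|K||L|$. Since $aK=K+(a-1)K$ for $a\geq1$,
\begin{equation}\label{eq:dilate}
\{g_{K,L}\geq t\}+(a-1)K\subseteq\{g_{aK,L}\geq t\}\qquad(t>0).
\end{equation}
The Rogers-Shephard inequality \cite{RS} states that $|K-K|\leq\binom{2n}{n}|K|$, with equality exactly for simplices. A simplex satisfies $K+_\theta(-K)=(1-\theta^\frac1n)(K-K)$ \cite[Proposition 2.8]{AJV}. We also use the following form of the Riesz-Sobolev inequality (see \cite{Ch}): if $|K|=a^n$ and $|L|=1$, then
\begin{equation}\label{eq:RieszMin}
\int\min\{g_{K,L},t\}\geq\int\min\{g_{aB,B},t\}\qquad(t>0).
\end{equation}

\subsection{The Euclidean ball}
The quantity $G(2b)$ is proportional to $\int_b^1(1-y^2)^\frac{n-1}2dy$, and $G(2b_n(s))=s^n$. For $0<b<1$ set
$$
p_n(b)=\frac{nb}{(1-b^2)^\frac{n+1}2}\int_b^1(1-y^2)^\frac{n-1}2dy.
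$$
The identity $b^{-1}(1-b^2)^\frac{n+1}2=\int_b^1(1-y^2)^\frac{n-1}2(n+y^{-2})\,dy$ gives
\begin{equation}\label{eq:p}
\frac{n}{n+b^{-2}}\leq p_n(b)\leq\frac n{n+1}.
\end{equation}
With $b=b_n(s)$, differentiation gives
\begin{equation}\label{eq:ball}
-\frac{2b\,G'(2b)}{nG(2b)}=-\frac{b}{s\,b_n'(s)}=\frac{b^2}{(1-b^2)p_n(b)},\qquad
\frac{s\,b_n''(s)}{b_n'(s)}=(n-1)(1-p_n(b)).
\end{equation}
In particular $b_n(s)\to\sqrt{1-s^2}$ together with the first derivative, locally uniformly on $(0,1)$.

\subsection{Spherical means}
Let $(\omega,\xi)$ be a uniformly distributed orthonormal pair, and put $\omega_\phi=\cos\phi\,\omega+\sin\phi\,\xi$. We denote expectation by $\E$, and expectation given $\omega$ by $\E_\xi$. Let $T_\phi f(\omega)=\E_\xi f(\omega_\phi)$, and let $\Lambda_\phi f(\omega)$ be the mean of $f$ on the cap with center $\omega$ and angular radius $\phi$. Let $\Pi_k$ be the projection onto the spherical harmonics of degree $k$. Then $T_\phi=\sum_kP_{n,k}(\cos\phi)\Pi_k$, where the Legendre polynomials are given by Laplace's formula
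$$
P_{n,k}(\cos\phi)=\E(\cos\phi+iX\sin\phi)^k,
$$
$X$ being a coordinate of a uniform point of $S^{n-2}$ (see \cite{Mu}). By Beckner's hypercontractivity theorem \cite{Be}, the Poisson operator $N_\lambda=\sum_k\lambda^k\Pi_k$, $0<\lambda<1$, satisfies $\|N_\lambda f\|_2\leq\|f\|_{1+\lambda^2}$ in every dimension.

\begin{lemma}\label{lem:sphere}
Let $\phi_n\to\phi\in(0,\frac\pi2)$.
\begin{enumerate}
\item[(a)] $T_{\phi_n}-N_{\cos\phi}$ and $\Lambda_{\phi_n}-N_{\cos\phi}$ tend to $0$ in operator norm on $L^2(\sigma)$.
\item[(b)] If $\delta\to0$, $\|f\|_\infty=O(1)$ and $\|f\|_1=O(\delta^2)$, then $\|T_{\phi_n}f\|_2=o(\delta)$, and $\|\Pi_kf\|_2=o(\delta)$ for each fixed $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the unit disc, $\sup_k|z^k-\cos^k\phi|$ is bounded and tends to $0$ as $z\to\cos\phi$. Since $X\to0$ in probability, this proves (a) for $T_{\phi_n}$. The operator $\Lambda_{\phi_n}$ is the average of $T_\vartheta$ with density proportional to $\sin^{n-2}\vartheta$ on $[0,\phi_n]$, and this density concentrates at $\phi$, so the same argument applies. Finally, with $\lambda=\cos\phi$ we have $\lambda^k\|\Pi_kf\|_2\leq\|N_\lambda f\|_2=O(\delta^{2/(1+\lambda^2)})=o(\delta)$. As $\|f\|_2=O(\delta)$, (b) follows from (a).
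\end{proof}

\subsection{Optimal transport}
Let $\nu_A$ be the uniform probability on $A$, and let $W_2$ be the quadratic Wasserstein distance. The measure $\nu_B$ is the image of the standard Gaussian measure under a radial $\sqrt{e/n}$-Lipschitz map. Hence Talagrand's inequality \cite{Ta} gives
\begin{equation}\label{eq:Tal}
W_2^2(\nu_A,\nu_{rB})\leq\frac{2er^2}{n}\log\frac{|rB|}{|A|}\qquad(A\subseteq rB).
\end{equation}
If $(X,Y)$ is the optimal coupling of $\nu_{A_0}$ and $\nu_{A_1}$, and $0<\tau<1$, then $(1-\tau)X+\tau Y$ has a density bounded by $|A_0|^{\tau-1}|A_1|^{-\tau}$ (see \cite{Mc}).

\section{A lower bound for the covariogram outside a convex body}\label{sec:tool}

In this section we prove Theorem \ref{thm:tool}. Most of the work goes into Proposition \ref{prop:local}, an estimate for triples close to balls.

\subsection{The distance to the ball}
Let $\chi(q)=\max\{-1,\min\{q,1\}\}$. For a convex body with $|K|=1$ define
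$$
\cB(K)=\int(\one_K-\one_B)(x)\,\chi(n\log\|x\|)\,dx=\int_{K\triangle B}|\chi(n\log\|x\|)|\,dx.
$$
Then $|\cB(K)-\cB(K')|\leq|K\triangle K'|$, and $|K\triangle B|\leq3\eta+\cB(K)/\eta$ for $0<\eta\leq1$. So if $\cB(K)$ is below an absolute constant, then $|K\cap B|>\frac12$, hence $0\in\operatorname{int}K$, and
$$
\cB(K)=\int h(u_K)\,d\sigma,\qquad h(u)=\int_0^u\chi(q)e^q\,dq.
$$
Up to absolute constants, $h(u)$ is equivalent to $\min\{u^2,1\}\max\{1,e^u\}$.

For convex bodies with $|K|=|L|=1$ and $|E|=c^n$, define $\delta=\delta(K,L,E)\geq0$ by
\begin{equation}\label{eq:delta}
\delta^2=\inf\left\{\cB(AK+x)+\cB(AL+y)+\cB\Big(\frac{AE+x+y}{c}\Big)\right\},
\end{equation}
where $A\in SL(n)$ and $x,y\in\R^n$. These transformations preserve $\cD$ and the supremum in Theorem \ref{thm:tool}. If $\delta$ is small the infimum is attained, because the convex bodies of volume $1$ that cover half of $B$ lie in a fixed bounded subset of $\R^n$. We say that the triple is \emph{in position} if the infimum is attained at $A=\mathrm{Id}$, $x=y=0$.

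The first lemma will let us discard the part of $K$ which is far outside $B$.

\begin{lemma}\label{lem:tail}
There is an absolute constant $C$ such that, if $R\geq C$ and $K$ is a convex body with $|K|=1$ and $|K\setminus B|\leq e^{-R}$, then $|K\setminus e^{R/n}B|\leq8e^{-R/C}\cB(K)$.
\end{lemma}

\begin{proof}
Put $f(x)=\frac n2(\|x\|^2-1)$ and $m(T)=|K\cap\{f\geq T\}|$. For $T\geq R$ let $A_0=K\cap\{T\leq f<2T\}$ and $A_1=K\cap B$, so that $|A_1|\geq\frac12$. Suppose that $|A_0|=e^{-l}>0$. Then $l\geq R$.

Let $(X,Y)$ be the optimal coupling of $\nu_{A_0}$ and $\nu_{A_1}$. Both sets lie in the ball $\{f\leq2T\}$, which has squared radius $1+4T/n$ and volume at most $e^{2T}$. Thus $n\E\|X-Y\|^2$ is at most an absolute multiple of $T+l$. Indeed, this follows from \eqref{eq:Tal} and the triangle inequality if $T\leq n$, and from the diameter of the ball if $T>n$. Also $\E(-f(Y))\leq2\int_B(-f)\leq2$. Hence
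$$
\Xi:=-f(Y)+\tfrac n2\|X-Y\|^2\geq0\qquad\text{satisfies}\qquad\E\,\Xi\leq C_1(T+l)
$$
for an absolute $C_1\geq1$. Take $\tau=T/(8C_1(T+l))$. The point $(1-\tau)X+\tau Y$ belongs to $K$, and the value of $f$ there is at least $(1-\tau)T-\tau\Xi$. By Markov's inequality this is at least $T/2$ with probability at least $\frac12$. The density bound now gives $\frac12\leq2|A_0|^{\tau-1}m(T/2)$. Since $\tau l\geq R/(16C_1)$,
$$
m(T)-m(2T)=|A_0|\leq\eta\,m(T/2),\qquad\eta:=4e^{-R/(16C_1)}.
$$
This is also true if $|A_0|=0$. With $C=48C_1$ we have $\eta\leq\frac14$.

We claim that $m(T)\leq2\eta\,m(T/2)$ for $T=2^jR$, $j\geq0$. For large $j$ we have $m(T)=0$. If the claim holds for $2T$, then $m(2T)\leq m(T)/2$, and the last display gives it for $T$. Finally, $|K\setminus e^{R/n}B|\leq m(R)$ and $m(R/2)\leq|K\setminus e^{1/n}B|\leq\cB(K)$.
\end{proof}

\subsection{A formula for the covariogram}\label{sub:formula}
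For $\psi\in(0,\frac\pi4)$ put
$$
\lambda=\cos\psi,\quad\mu=\cos2\psi,\quad\alpha=\frac1{1-\mu}>1,\quad\kappa=2\alpha-1=\cot^2\psi,
$$
and $C_\mu=\max\{\frac1\mu,\frac2{1-\mu}\}$. For $a,t\in\R^2$ let
$$
I_a(t)=\big(\one_{\{\mu t_2-t_1\leq a_1\}}-\one_{\{t_1\geq0\}}\big)\big(\one_{\{\mu t_1-t_2\leq a_2\}}-\one_{\{t_2\geq0\}}\big),
$$
and $\cH_\infty(a)=\int_{\R^2}I_a(t)e^{-t_1-t_2}dt$. Expanding the product and integrating,
\begin{equation}\label{eq:Hinf}
\kappa\cH_\infty(a)=e^{\alpha(a_1+a_2)}-\alpha(e^{a_1}+e^{a_2})+\kappa.
\end{equation}
Near $a=0$ this is $\frac{\alpha^2}2(\mu a_1^2+\mu a_2^2+2a_1a_2)$ plus terms of third order. Moreover,
\begin{equation}\label{eq:supp}
I_a(t)\neq0\ \Longrightarrow\
\begin{cases}
|t|\leq C_\mu|a|&\text{always},\\
|t|\leq C_\mu\max\{a_1,a_2\}&\text{if }t\notin[0,\infty)^2.
\end{cases}
\end{equation}
To see this, add the two inequalities that make the factors nonzero when $t_1,t_2$ have the same sign. When $t_1<0\leq t_2$ use $|t_1|+\mu t_2\leq a_1$, and argue symmetrically in the last case.

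Given $(\omega,\xi)$, let $e_1=\omega_\psi$, $e_2=\omega_{-\psi}$ and $c=2\cos\psi$. The points
$$
x(t)=\Big(1-\frac{t_1}n\Big)e_1+\frac{t_2}ne_2,\qquad y(t)=\frac{t_1}ne_1+\Big(1-\frac{t_2}n\Big)e_2
$$
satisfy $x(t)+y(t)=c\omega$. With $k_n(t)=\frac{n-1}n(1-\frac{t_1+t_2}n)^{n-2}$, define
$$
\cH_{K,L}=\int_{\{t_1+t_2<n\}}\big(\one_K(x(t))-\one_{\{t_1\geq0\}}\big)\big(\one_L(y(t))-\one_{\{t_2\geq0\}}\big)k_n(t)\,dt.
$$

\begin{lemma}\label{lem:formula}
Let $r'B\subseteq K,L\subseteq rB$, with $0<r'\leq1\leq r$.
\begin{enumerate}
\item[(a)] On $[0,\infty)^2$ the integrand of $\cH_{K,L}$ is nonnegative, and it vanishes if $(2-c)(t_1+t_2)\geq2n(1-r')$. Outside $[0,\infty)^2$ it vanishes if $|t|>C_\mu n(r-1)$.
\item[(b)] With $\kappa_n=\kappa/p_n(\lambda)$ and $\alpha_n=(\kappa_n+1)/2$,
$$
\frac{g_{K,L}(c\omega)}{G(c)}=\alpha_n\Lambda_\psi(\rho_K^n+\rho_L^n)(\omega)-\kappa_n+\kappa_n\E_\xi\cH_{K,L}.
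$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The convex function $\|x(t)\|+\|y(t)\|$ equals $2$ at $t=0$, and $c$ at $(n,0)$ and $(0,n)$. So it is at most $2-(2-c)(t_1+t_2)/n$ on the triangle with these vertices. There the integrand is nonzero only if $x(t)\notin K$ and $y(t)\notin L$, which gives the first claim. If $x(t)\in K$, then $\mu t_2-t_1=n(\langle x(t),e_1\rangle-1)\leq n(r-1)$, and similarly for $y(t)$. The second claim follows as in \eqref{eq:supp}.

(b) Let $\mathcal C$ be the cone of vectors making an angle at most $\psi$ with $\omega$. For $y=c\omega-x$ we have
\begin{align*}
\one_K(x)\one_L(y)={}&\one_{K\cap\mathcal C}(x)+\one_{L\cap\mathcal C}(y)-\one_{\mathcal C}(x)\one_{\mathcal C}(y)\\
&+\big(\one_K(x)-\one_{\mathcal C}(y)\big)\big(\one_L(y)-\one_{\mathcal C}(x)\big).
\end{align*}
We integrate in cylindrical coordinates around $\R\omega$. The map $x(t)$, $t_1+t_2<n$, parametrizes the half-plane $\R\omega+(0,\infty)\xi$, and the distance to the axis is $(1-\frac{t_1+t_2}n)\sin\psi$. Moreover, $x(t)\in\mathcal C$ exactly when $t_2\geq0$, and $y(t)\in\mathcal C$ exactly when $t_1\geq0$. Since $k_n$ has integral $1$ on the triangle above,
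$$
g_{K,L}(c\omega)=|B\cap\mathcal C|\,\Lambda_\psi(\rho_K^n+\rho_L^n)(\omega)-D+D\,\E_\xi\cH_{K,L},
$$
where $D$ is the volume of the double cone $\mathcal C\cap(c\omega-\mathcal C)$. Its total height is $c$ and its base has measure $-G'(c)$, so $D=-cG'(c)/n=\kappa_nG(c)$ by \eqref{eq:ball}. By (a), $\cH_{B,B}=0$. Taking $K=L=B$ therefore gives $|B\cap\mathcal C|=\alpha_nG(c)$.
\end{proof}

Below we use angles $\psi_n\to\psi\in(0,\frac\pi4)$. Then $e_1,e_2,\cH_{K,L},\alpha_n,\kappa_n$ are defined with $\psi_n$, while $\lambda,\mu,\alpha,\kappa,I_a,\cH_\infty$ are defined with $\psi$. By \eqref{eq:p}, $\alpha_n\to\alpha$ and $\kappa_n\to\kappa$. The next lemma uses convexity to replace the radial functions in $\cH$ by their values at $e_1$ and $e_2$. The error is $o(\delta^2)$ however small $\delta$ is.

\begin{lemma}\label{lem:freeze}
Fix $R\geq1$. Let $K,L\subseteq e^{R/n}B$ be convex bodies with $0$ in their interiors, let $u=u_K$, $v=u_L$, and let $w:S^{n-1}\to[-R,R]$ be measurable. Assume that $\delta>0$ and that the integrals of $\min\{u^2,1\}$, $\min\{v^2,1\}$ and $w^2$ are $O(\delta^2)$. Put
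$$
a=\big(u(e_1)-w(\omega),\,v(e_2)-w(\omega)\big),\qquad\cH=\cH_{e^{-w(\omega)/n}K,\;e^{-w(\omega)/n}L}.
$$
Then $\E\big(\cH_\infty(a)-\cH\big)_+=o(\delta^2)$.
\end{lemma}

\begin{proof}
Fix $H\geq6C_\mu R$, and then $J$ much larger than $H$. Throughout, $n$ is large in terms of $J$, and $C$ may depend on $R$ and $H$ but not on $J$ or $n$. The random functions $\mathsf u(\tau)=u(\omega_{\psi_n+\tau/n})$ and $\mathsf v(\tau)=v(\omega_{-\psi_n+\tau/n})$ are stationary in $\tau$.

\emph{Step 1: consequences of convexity.} The function $N(y)=n(\|e_1+\frac yn\omega_{\psi_n+\pi/2}\|_K-1)$ is convex, and
$$
\mathsf u(\tau)=-n\log\Big(1+\frac{N(n\tan(\tau/n))}n\Big)-n\log\cos\frac\tau n.
$$
On $[-2J,2J]$ the last term tends to $0$, and $n\tan(\tau/n)$ tends to $\tau$, in the $C^1$ norm. A convex function bounded by $\frac19$ in absolute value at the ends and the midpoint of an interval is bounded by $\frac13$ on all of it. Using also the usual bound for the slopes of a bounded convex function, we obtain:
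\begin{enumerate}
\item[(i)] on $[-2J,2J]$, $\mathsf u$ is within $o(1)$ of a unimodal function;
\item[(ii)] if $|\mathsf u|\leq\frac1{10}$ at $0$ and $\pm2J$, then $|\mathsf u|\leq1$ on $[-2J,2J]$;
\item[(iii)] if $|\mathsf u|\leq1$ on $[-J,J]$, then $\mathsf u$ is $\frac{10}J$-Lipschitz on $[-\frac J2,\frac J2]$.
\end{enumerate}
By (ii) and Chebyshev's inequality,
\begin{equation}\label{eq:bad}
\mathbb P\Big(\sup_{[-2J,2J]}|\mathsf u|>1\Big)\leq C_0\delta^2,
\end{equation}
with $C_0$ independent of $H$ and $J$. The same statements hold for $\mathsf v$. Let $\Omega$ be the event that $|\mathsf u|,|\mathsf v|\leq1$ on $[-J,J]$. Then $\mathbb P(\Omega^c)\leq2C_0\delta^2$.

\emph{Step 2: restriction to $|t|\leq H$.} For $|t|>H$ the integrand of $\cH$ is nonnegative, by Lemma \ref{lem:formula}(a). By \eqref{eq:supp}, this region contributes nothing to $\cH_\infty(a)$ on $\Omega$, and at most $2e^{-H}$ on $\Omega^c$.

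For $|t|\leq H$ we have $k_n(t)=e^{-t_1-t_2}+o(1)$ and $n\log\|x(t)\|=\mu t_2-t_1+o(1)|t|$. The direction of $x(t)$ is $\omega_{\psi_n+\tau_1(t)/n}$, where $\tau_1(t)$ is deterministic and $|\tau_1(t)|\leq2|t|$. Analogous statements hold for $y(t)$. So the integrand of $\cH$ is $I_{A(t)}(t)k_n(t)$, with
$$
A(t)=\big(\mathsf u(\tau_1(t))-w(\omega),\,\mathsf v(\tau_2(t))-w(\omega)\big)+o(1)|t|.
$$
Setting $\Delta=\int_{|t|\leq H}|I_{A(t)}(t)k_n(t)-I_a(t)e^{-t_1-t_2}|\,dt$, we get
\begin{equation}\label{eq:Delta}
\E\big(\cH_\infty(a)-\cH\big)_+\leq\E\Delta+4C_0e^{-H}\delta^2.
\end{equation}

\emph{Step 3: the event $\Omega$.} Here $|A(t)-a|\leq C|t|/J$ by (iii). By \eqref{eq:supp}, both $I_{A(t)}(t)$ and $I_a(t)$ vanish unless $|t|\leq2C_\mu|a|$. Within that square they differ only on two strips of width $C|a|/J$. Hence $\Delta\leq C|a|^2/J$, and $\E(\Delta\one_\Omega)\leq C\delta^2/J$.

\emph{Step 4: the event $\Omega^c$.} Let $\bar{\mathsf u},\bar{\mathsf v}$ be the truncations of $\mathsf u,\mathsf v$ at $\pm(R+3H)$. Truncating changes none of the indicators for $|t|\leq H$. Put $\zeta_1(t)=|\bar{\mathsf u}(\tau_1(t))-\bar{\mathsf u}(0)|$, and define $\zeta_2$ likewise from $\mathsf v$. Where $\zeta_1,\zeta_2\leq J^{-1/2}$, the indicators agree outside two strips of width $CJ^{-1/2}$. Therefore
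$$
\Delta\leq CJ^{-1/2}+CJ^{1/2}\int_{|t|\leq H}(\zeta_1+\zeta_2)\,dt.
$$
We claim that $\E(\zeta_1(t)\one_{\Omega^c})\leq C\delta^2/J$ for each $t$. On the part of $\Omega^c$ where $\sup_{[-J,J]}|\mathsf u|\leq1$, this follows from (iii). For the other part, write $\tau=\tau_1(t)$ and $j_0=\lfloor J/(2H)\rfloor$. By stationarity,
$$
j_0\,\E\big(\zeta_1(t)\one_{\{\sup_{[-J,J]}|\mathsf u|>1\}}\big)\leq\E\Big(\one_{\{\sup_{[-2J,2J]}|\mathsf u|>1\}}\sum_{j=0}^{j_0-1}|\bar{\mathsf u}((j+1)\tau)-\bar{\mathsf u}(j\tau)|\Big).
$$
By (i) the sum is at most $4(R+3H)+1$, so \eqref{eq:bad} proves the claim. The same bound holds for $\zeta_2$.

Altogether $\E\Delta\leq CJ^{-1/2}\delta^2$. Divide \eqref{eq:Delta} by $\delta^2$, and let $n$, $J$ and $H$ tend to infinity in this order.
\end{proof}

\subsection{Triples close to balls}

\begin{prop}\label{prop:local}
Let $(K,L,E)$ be a sequence of triples in position, with $0<\delta\to0$ and $c=|E|^\frac1n\to2\cos\psi$, where $\psi\in(0,\frac\pi4)$. Then there are $\varepsilon_0>0$ and star bodies $Q\supseteq E/c$ such that, for all large $n$, we have $|Q|\leq1+\frac{\varepsilon_0}4\delta^2$ and
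\begin{equation}\label{eq:local}
\int_{S^{n-1}}\rho_Q^n(\omega)\,g_{K,L}\big(r\rho_Q(\omega)\omega\big)\,d\sigma(\omega)\geq(1+\varepsilon_0\delta^2)\,G(r)\qquad(c\leq r\leq e^{1/n}c).
\end{equation}
\end{prop}

\begin{proof}
Let $u=u_K$, $v=u_L$ and $w=u_{E/c}$. Then $e^u,e^v,e^w$ have integral $1$, and $\delta^2=\int(h(u)+h(v)+h(w))\,d\sigma$. We fix a small $\eta\in(0,1)$ and a large $R$, to be chosen at the end in terms of $\psi$. The positive constants $C,\varepsilon_1,\varepsilon_2$ below depend only on $\psi$, whereas the $O$ and $o$ terms may also depend on $\eta$ and $R$.

Take $Q=(E/c)\cup e^{-R/n}B$, so that
\begin{equation}\label{eq:Q}
|Q|\leq1+e^{-R}\sigma(w<-R)\leq1+Ce^{-R}\delta^2.
\end{equation}
It suffices to treat an arbitrary sequence $r=2\cos\psi_n\in[c,e^{1/n}c]$. Note that $\psi_n\to\psi$. Let $X$ be the left side of \eqref{eq:local} divided by $G(r)$.

\emph{Step 1: reduction to a trilinear form.} Put $\gamma=2\alpha-2>0$, let $\bar w$ be the truncation of $w$ at $\pm R$, and define
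$$
U=e^{\min\{u,R\}},\quad V=e^{\min\{v,R\}},\quad Z=e^{\bar w}\one_{\{w\leq R\}},\quad W=e^{-\gamma\bar w}\one_{\{w\leq R\}}.
$$
The functions $U-1$, $V-1$ and $Z-1$ have $L^2$ norm $O(\delta)$ and integral $O(\delta^2)$.

We only decrease $X$ if we discard the directions with $w>R$, and replace $K,L$ by their intersections $K',L'$ with $e^{R/n}B$. For each $\omega$,
$$
g_{K',L'}(re^{\bar w/n}\omega)=e^{\bar w}\,g_{e^{-\bar w/n}K',\,e^{-\bar w/n}L'}(r\omega).
$$
Lemma \ref{lem:formula}(b), and Lemma \ref{lem:freeze} applied to $K',L',\bar w$, give
$$
X\geq\|Z\|_2^2+\alpha_n\big(\langle Z,\Lambda_{\psi_n}(U+V)\rangle-2\|Z\|_2^2\big)+\kappa_n\E\big(Z(\omega)^2\cH_\infty(a)\big)-o(\delta^2),
$$
where $a=(\log U(e_1)-\bar w(\omega),\log V(e_2)-\bar w(\omega))$. By \eqref{eq:Hinf}, $\cH_\infty(a)=O(\min\{1,|a|^2\})$. So the coefficients of $\alpha_n$ and $\kappa_n$ are $O(\delta^2)$, and we may replace $\alpha_n,\kappa_n$ by $\alpha,\kappa$. We may also replace $\Lambda_{\psi_n}$ by $T_{\psi_n}$, since by Lemma \ref{lem:sphere}(a) the change is a multiple of
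$$
\langle Z-1,(\Lambda_{\psi_n}-T_{\psi_n})(U+V-2)\rangle=o(\delta^2).
$$
When we insert \eqref{eq:Hinf}, all terms but one cancel:
\begin{equation}\label{eq:tri}
X\geq\E\big(U(e_1)^\alpha\,V(e_2)^\alpha\,W(\omega)\big)-o(\delta^2).
\end{equation}
The right side is a spherical analogue of the form in the reverse Young inequality \cite{BL}.

\emph{Step 2: expansion.} Write $U^\alpha=1+F_1$, $V^\alpha=1+F_2$ and $W=1+F_3$. Let $u_\eta=u\one_{\{|u|\leq\eta\}}$, and define $v_\eta,w_\eta$ likewise. The functions
$$
F_1^2,\quad F_2^2,\quad F_3^2,\quad F_1-\alpha u_\eta,\quad F_2-\alpha v_\eta,\quad F_3+\gamma w_\eta
$$
are uniformly bounded and have $L^1$ norm $O(\delta^2)$, so Lemma \ref{lem:sphere}(b) applies to them. The cubic term of \eqref{eq:tri} is, in absolute value, at most
$$
\|F_3\|_2\,\langle F_1^2,T_{2\psi_n}F_2^2\rangle^{1/2}=o(\delta^2).
$$
By both parts of that lemma, the bilinear terms $\langle F_1,T_{2\psi_n}F_2\rangle+\langle F_1+F_2,T_{\psi_n}F_3\rangle$ equal
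$$
\alpha^2\langle u_\eta,N_\mu v_\eta\rangle-\alpha\gamma\langle u_\eta+v_\eta,N_\lambda w_\eta\rangle+o(\delta^2).
$$
For the linear terms we use the volume constraints:
\begin{align*}
\int F_1\,d\sigma&=\int\big(U^\alpha-1-\alpha(U-1)\big)d\sigma-\alpha|K\setminus K'|,\\
\int F_3\,d\sigma&=\int\big(W-1+\gamma(e^w-1)\big)d\sigma,
\end{align*}
and $F_2$ is treated like $F_1$. The first integrand is at least $(\frac{\alpha(\alpha-1)}2-C\eta)u^2$ where $|u|\leq\eta$, and at least $\varepsilon_1h(\min\{u,R\})=\varepsilon_1(h(u)-(e^u-U))$ everywhere. The second is at least $(\frac{\gamma(\gamma+1)}2-C\eta)w^2$ where $|w|\leq\eta$, and at least $\varepsilon_1h(w)$ everywhere. For the last bound we take $R$ so large that $e^{\gamma R}\geq2+\gamma$ and $\gamma e^R\geq2+2\gamma$, which covers $w<-R$ and $w>R$. By Lemma \ref{lem:tail}, $\int(e^u-U)\,d\sigma=|K\setminus K'|\leq8e^{-R/C}\delta^2$ for large $n$. Put
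$$
S=\|u_\eta\|_2^2+\|v_\eta\|_2^2+\|w_\eta\|_2^2,\qquad S'=\sum_{f\in\{u,v,w\}}\int_{\{|f|>\eta\}}h(f)\,d\sigma,
$$
so that $2S+S'\geq\delta^2$. We have shown that
\begin{equation}\label{eq:expanded}
X-1\geq\cQ-C\eta S+\varepsilon_1S'-Ce^{-R/C}\delta^2-o(\delta^2),
\end{equation}
where
\begin{align*}
\cQ={}&\frac{\alpha(\alpha-1)}2\big(\|u_\eta\|_2^2+\|v_\eta\|_2^2\big)+\frac{\gamma(\gamma+1)}2\|w_\eta\|_2^2\\
&+\alpha^2\langle u_\eta,N_\mu v_\eta\rangle-\alpha\gamma\langle u_\eta+v_\eta,N_\lambda w_\eta\rangle.
\end{align*}

\emph{Step 3: the quadratic form.} Let $(x,y,z)$ be the coefficients of $(u_\eta,v_\eta,w_\eta)$ along an element of degree $k$ of an orthonormal basis of spherical harmonics. Since $\alpha-1=\alpha\mu$, $\gamma=2\alpha\mu$ and $\gamma+1=2\alpha\lambda^2$, their contribution to $\cQ$ is $\frac{\alpha^2\mu}2q_k(x,y,z)$, with
$$
q_k(x,y,z)=x^2+y^2+4\lambda^2z^2+2\mu^{k-1}xy-4\lambda^k(x+y)z.
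$$
Let $f_1=(\cos\psi,\sin\psi)$, $f_2=(\cos\psi,-\sin\psi)$ and $f_3=(1,0)$. For $k\geq1$,
$$
q_k(x,y,z)=\big\|xf_1^{\otimes(k-1)}+yf_2^{\otimes(k-1)}-2\lambda zf_3^{\otimes(k-1)}\big\|^2.
$$
For $k\geq3$ the three tensors are linearly independent, because no two of the $f_i$ are parallel. Since $q_k$ tends to a positive diagonal form as $k\to\infty$, the forms $q_k$, $k\geq3$, are uniformly positive definite. The kernel of $q_2$ is spanned by $(1,1,1)$, and that of $q_1$ by $(1,0,\frac1{2\lambda})$ and $(0,1,\frac1{2\lambda})$.

These kernels are controlled by the position of the triple. For a function $f$ put $\hat f=\int_0^{\chi(f)}e^{q-q/n}dq$ and $\tilde f=\int_0^{\chi(f)}e^qdq$. The Lipschitz function $\chi(n\log\|x\|)$ has gradient $nx/\|x\|^2$ where $|n\log\|x\||<1$, and $0$ almost everywhere else. We differentiate the expression in \eqref{eq:delta} with respect to the two translations and to $A$, and integrate in polar coordinates. This gives
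$$
\Pi_1(\hat u+\hat w/c)=\Pi_1(\hat v+\hat w/c)=0,\qquad\Pi_2(\tilde u+\tilde v+\tilde w)=0.
$$
Both $\hat f$ and $\tilde f$ differ from $f_\eta$ by $O(\min\{f^2,1\})$, and $c\to2\lambda$. By Lemma \ref{lem:sphere}(b), the component of $(u_\eta,v_\eta,w_\eta)$ along the kernels in degrees $1$ and $2$ has norm $o(\delta)$. The component of degree $0$ is $O(\delta^2)$, because $|e^f-1-f_\eta|=O(h(f))$. Hence $\cQ\geq\varepsilon_2S-o(\delta^2)$.

Now choose $\eta$ with $C\eta\leq\varepsilon_2/2$, and put $\varepsilon_0=\frac13\min\{\varepsilon_1,\varepsilon_2/4\}$. Then \eqref{eq:expanded} gives $X-1\geq(3\varepsilon_0-Ce^{-R/C}-o(1))\delta^2$. For $R$ large enough, this and \eqref{eq:Q} prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
We first show that the triples of Proposition \ref{prop:local} satisfy
\begin{equation}\label{eq:stab}
\liminf\ \cD/\delta^2>0.
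\end{equation}
Let $c'=e^{1/n}c$. Integrating \eqref{eq:local} against $nr^{n-1}dr$ on $[c,c']$ gives
$$
\int_{c'Q\setminus cQ}g_{K,L}\geq\cR(c)-\cR(c')+\varepsilon_0\delta^2(1-e^{-1})c'^nG(c').
$$
Inequality \eqref{eq:Riesz}, which holds for measurable sets, gives
$$
\int_{\R^n\setminus c'Q}g_{K,L}\geq\cR(c'|Q|^\frac1n)\geq\cR(c')-\frac{\varepsilon_0}4\delta^2c'^nG(c').
$$
Adding these and using $E\subseteq cQ$, we get $\cD\geq\frac{\varepsilon_0}4\delta^2G(c')/G(c)$. By \eqref{eq:ball}, $G(c')/G(c)\to e^{-\kappa}$, and \eqref{eq:stab} follows.

Next we show that the triples of the theorem satisfy $\delta\to0$. Fix a hyperplane through the origin. For $0\leq\tau\leq1$, translate each chord of $K,L,E$ orthogonal to it so that the height of its midpoint is multiplied by $1-\tau$. This preserves convexity and volume, is continuous in measure, and ends at the Steiner symmetrals. It does not increase $\cD$: for intervals of given lengths with midpoints $m_1,m_2,m_3$, the integral $\int_{I_3}\one_{I_1}*\one_{I_2}$ is nonincreasing in $|m_1+m_2-m_3|$.

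Finitely many simultaneous Steiner symmetrizations bring the three bodies arbitrarily close to centered balls. Since $|\cB(K)-\cB(K')|\leq|K\triangle K'|$, $\delta$ varies continuously along the resulting path. So every positive value below the initial $\delta$ is taken by a triple with the same volumes and no larger $\cD$. Suppose that $\delta$ is bounded below along a subsequence. Choose $\delta_n'\to0$ with $\cD(K_n,L_n,E_n)=o(\delta_n'^2)$, stop the path when $\delta=\delta_n'$, and put the triple in position. This contradicts \eqref{eq:stab}.

Thus $\delta\to0$, and we may assume that the given triples are in position. Let $t$ be the supremum in the statement. If $\delta=0$, then $K=L=B$, $E=cB$ and $t=G(c)$. Along the indices with $\delta>0$, use \eqref{eq:local} with $r=c$. The points $c\rho_Q(\omega)\omega$ are not interior to $E$, so for large $n$
$$
\Big(1+\frac{\varepsilon_0}4\delta^2\Big)t\geq|Q|\,t\geq(1+\varepsilon_0\delta^2)G(c).
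$$
Hence $t>G(c)$.
\end{proof}

\section{The optimal inequality for $\theta$-convolution bodies}\label{sec:BM}

By symmetry, scaling and translation we may assume that $|L|=1$, $|K|=a^n$ with $a\geq1$, and $0\in K\cap L$. Write $g=g_{K,L}$, $M=M(K,L)\leq1$, $d=\frac{a-1}{a+1}$ and
$$
F(y)=\frac{|K+_{y^n}L|^\frac1n}{a+1},\qquad0\leq y\leq1.
$$
The function $F$ is nonincreasing. By the Brunn-Minkowski inequality it is concave and $F(0)\geq1$. For $0<x\leq1$ we have $(a+1)^n\int_0^xF^n\,d(y^n)=\int\min\{g/M,x^n\}$. Taking $x=1$,
\begin{equation}\label{eq:mass}
\int_0^1F^n\,d(y^n)=\frac{a^n}{M(a+1)^n}\geq2^{-n},
\end{equation}
with equality only if $a=M=1$, that is, only if $K$ and $-L$ are translates. For general $x$, we use $g/M\geq g$ and \eqref{eq:RieszMin}. By \eqref{eq:dilate}, the set $\{g_{aB,B}\geq y^n\}$ contains $(2b_n(y)+a-1)B$. Therefore
\begin{equation}\label{eq:major}
\int_0^xF^n\,d(y^n)\geq\int_0^x\big(b_n+d\cdot(1-b_n)\big)^n\,d(y^n)\geq\int_0^xb_n^n\,d(y^n).
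\end{equation}
Given $s\in(0,1)$, let $\ell(y)=F(s)+m(s-y)$ be a supporting line of $F$ at $s$. Then $\ell\geq F\geq0$ on $[0,1]$, and so $0\leq m\leq F(s)/(1-s)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove the following for large $n$: if $F(s)\leq\Phi_n(s^n)$ for some $s\in[\varepsilon,1)$, then $K$ and $-L$ are translates of one ellipsoid or of one simplex. Indeed, for such pairs $F(s)$ equals $b_n(s)$ or $A_n(1-s)$, respectively.

Suppose that there are counterexamples in infinitely many dimensions. Since $m\leq A_n\leq2$, along a subsequence we have $s\to s_*\in[\varepsilon,1]$, $m\to m_*\leq2$ and $\ell\to\ell_*$, with
\begin{equation}\label{eq:upper}
\ell_*(s_*)\leq\min\big\{\sqrt{1-s_*^2},\,2(1-s_*)\big\}.
\end{equation}
By \eqref{eq:major}, $\int_0^x\ell^n\,d(y^n)\geq x^nb_n(x)^n$. Taking $n$-th roots and limits,
\begin{equation}\label{eq:limit}
\max_{0\leq y\leq x}y\,\ell_*(y)\geq x\sqrt{1-x^2}\qquad(0\leq x\leq1).
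\end{equation}
Let $y_*$ maximize the concave function $y\ell_*(y)$ on $[0,1]$. Then $y_*\ell_*(y_*)\geq\frac12$ by \eqref{eq:limit}, while $s_*\ell_*(s_*)\leq\frac{12}{25}$ by \eqref{eq:upper}. So $y_*\neq s_*$.

\emph{Case 1: $y_*<s_*$.} Here $y_*$ is an interior critical point, so $\ell_*(y)=m_*(2y_*-y)$ and $m_*y_*^2\geq\frac12$. Also $y_*\geq\frac12$, because $\ell_*(1)\geq0$. Hence $1<s_*/y_*\leq2s_*$ and
$$
\ell_*(s_*)\geq\frac{2y_*-s_*}{2y_*^2}=\frac{1-(s_*/y_*-1)^2}{2s_*}\geq\frac{1-(2s_*-1)^2}{2s_*}=2(1-s_*).
$$
Comparing with \eqref{eq:upper}, we find that $y_*=\frac12$, $m_*=2$ and $s_*\geq\frac35$. As in \cite{MG}, consider the convex function
$$
\Theta(z)=\int_0^1\big(A_n(1-s)+z(s-y)\big)^n\,d(y^n),\qquad0\leq z\leq A_n.
$$
It satisfies $\Theta(A_n)=2^{-n}$ and
$$
\limsup\Theta\big(\tfrac32\big)^\frac1n\leq\max_yy\Big(2-\frac{s_*}2-\frac{3y}2\Big)\leq\frac{(1.7)^2}6<\frac12.
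$$
So $\Theta<2^{-n}$ on $[\frac32,A_n)$ for large $n$. On the other hand, $m\geq\frac32$ for large $n$, and $\Theta(m)\geq2^{-n}$ by \eqref{eq:mass}. Thus $m=A_n$ and $F(y)\leq A_n(1-y)$. This forces equality in \eqref{eq:mass}, and $F(y)=A_n(1-y)$ on $(0,1)$. Consequently $K$ and $-L$ are translates and $|K-K|\geq\binom{2n}n|K|$. By \cite{RS}, $K$ is a simplex, a contradiction.

\emph{Case 2: $y_*>s_*$.} Since $y\ell_*(y)$ increases on $[0,y_*]$, \eqref{eq:limit} gives $\ell_*(y)\geq\sqrt{1-y^2}$ there. By \eqref{eq:upper}, $\ell_*$ is the tangent to $\sqrt{1-y^2}$ at $s_*$, and $s_*\leq\frac35$. Put $\theta=s^n$, $b=b_n(s)$ and $\beta=s_*^2/(1-s_*^2)<1$. Both $ms/F(s)$ and $-sb_n'(s)/b$ tend to $\beta$. We substitute $y=se^{-r/n}$. The bound $\ell(se^{-r/n})^n\leq F(s)^ne^{rms/F(s)}$ and Fatou's lemma give, respectively,
\begin{equation}\label{eq:two}
\int_0^sF^n\,d(y^n)\leq\frac{1+o(1)}{1-\beta}\,\theta F(s)^n,\qquad\int_{s/2}^sb_n^n\,d(y^n)\geq\frac{1-o(1)}{1-\beta}\,\theta b^n.
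\end{equation}
On $[s/2,s]$ we have $1-b_n\geq\varepsilon'$ for some fixed $\varepsilon'>0$. So \eqref{eq:major} and \eqref{eq:two} yield
$$
(1-o(1))(1+\varepsilon'd)^n\leq(F(s)/b)^n\leq1.
$$
Hence $n(a-1)\to0$ and $(F(s)/b)^n\to1$.

Let $t=\theta M$, $g'=g_{K/a,L}\leq g$, $E=\{g'\geq t\}$ and $c=|E|^\frac1n$. Since $g'(z)\geq a^{-n}g(az)$, the set $aE$ contains $K+_{(as)^n}L$. By the concavity of $F$, we get $c\geq\frac2aF(as)\geq\frac2a\cdot\frac{1-as}{1-s}F(s)$. In particular $E$ is a convex body. By \eqref{eq:dilate} and the Brunn-Minkowski inequality, $c+a-1\leq(a+1)b$. Therefore
\begin{equation}\label{eq:c}
c\leq2b-(a-1)(1-b),\qquad c^n=(1-o(1))(2b)^n.
\end{equation}
By \eqref{eq:two} and \eqref{eq:c},
\begin{align*}
\int_{\R^n\setminus E}g'&\leq\int\min\{g,t\}-tc^n\leq t(2b)^n\Big(\frac\beta{1-\beta}+o(1)\Big),\\
\cR(c)&\geq\cR(2b)=\int\min\{g_{B,B},\theta\}-\theta(2b)^n\geq\theta(2b)^n\Big(\frac\beta{1-\beta}-o(1)\Big).
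\end{align*}
As $t\leq\theta\leq G(c)$, it follows that $\cD(K/a,L,E)\to0$. Moreover $c\to2\sqrt{1-s_*^2}\in[\frac85,2)$, and $g'\leq t$ outside the interior of $E$. For large $n$, Theorem \ref{thm:tool} gives
$$
t\geq\sup_{z\notin\operatorname{int}E}g'(z)\geq G(c)\geq G(2b)=\theta\geq t.
$$
So equality holds throughout. Then $c=2b$, which forces $a=1$ by \eqref{eq:c}, and $K,L$ are translates of one ellipsoid. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We may assume that $s>0$ and $F(s)\leq1$. Then $m\leq\frac{10}9$, and $F(s)\geq1-s\geq\frac9{10}$ by concavity. So $\ell\geq\frac34$ on $[0,2s]$, and $\sqrt y\,\ell(y)$ increases there.

For $x\in[s,2s]$, let $\pi_x$ be the probability on $[0,x]$ with density proportional to $(y\ell(y))^{n-1}$. It stochastically dominates the one with density proportional to $y^{(n-1)/2}$. Hence
$$
\int(x-y)\,d\pi_x\leq\frac{2x}{n+3},\qquad\int(x-y)^2\,d\pi_x\leq\frac{8x^2}{n^2}.
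$$
By continuity we can choose $x$ so that $\pi_x$ has mean $s$, and then its variance is at most $32s^2/n^2$. Since $\ell^n-b_n^n\leq n\ell^{n-1}(\ell-b_n)$, \eqref{eq:major} gives
$$
F(s)=\int\ell\,d\pi_x\geq\int b_n\,d\pi_x.
$$

On $(0,2s]$ we have $b_n(y)\geq1-y\geq\frac45$. So \eqref{eq:p} and \eqref{eq:ball} give $0\leq yb_n''(y)/b_n'(y)\leq2$ and $s|b_n'(s)|\leq3(1-b_n(s))$. In particular $|b_n''|\leq16|b_n'(s)|/s$ on $[s/2,2s]$. It follows that
$$
b_n(y)\geq b_n(s)+b_n'(s)(y-s)-\frac{8|b_n'(s)|}s(y-s)^2\qquad(0\leq y\leq2s),
$$
where for $y\leq s/2$ we only use $b_n(y)\geq b_n(s)$. Integrating against $\pi_x$ gives $F(s)\geq b_n(s)-256\,s|b_n'(s)|/n^2$, and the theorem follows.
\end{proof}

\section{Dimensions two and three}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Fix $n\geq2$ and $\theta$ with $b_n(\theta^\frac1n)=\cos\psi$, where $\psi\in(0,\frac\pi4)$, and let $\mu=\cos2\psi$. We claim that
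\begin{equation}\label{eq:criterion}
P_{n,k}(\mu)>\mu\ \text{ for some odd }k\quad\Longrightarrow\quad\varphi_n(\theta)<b_n(\theta^\frac1n).
\end{equation}
Let $Y$ be a spherical harmonic of odd degree $k$ with $\|Y\|_2=1$. For small $\epsilon$, the formula $\rho_K^n=1+\epsilon Y$ defines a convex body of volume $1$. Take $L=-K$, so that $M(K,L)=1$ and $\rho_L^n=1-\epsilon Y$. In this proof $O$ and $o$ refer to $\epsilon\to0$.

By Lemma \ref{lem:formula}(a), the integrand of $\cH_{K,L}$ is supported where $|t|=O(\epsilon)$. There $k_n(t)=\frac{n-1}n+O(\epsilon)$, and $x(t)\in K$ means that $\mu t_2-t_1\leq\epsilon Y(e_1)+O(\epsilon^2)$. The condition $y(t)\in L$ is analogous. Hence
$$
\cH_{K,L}=\tfrac{n-1}n\,\cH_\infty\big(\epsilon Y(e_1),-\epsilon Y(e_2)\big)+O(\epsilon^3).
$$
Since $\rho_K^n+\rho_L^n=2$, Lemma \ref{lem:formula}(b) and \eqref{eq:Hinf} give
$$
g_{K,L}(c\omega)=G(c)+\epsilon^2\Gamma(c,\omega)+O(\epsilon^3),
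$$
uniformly in $\omega$ and locally uniformly in $c\in(\sqrt2,2)$, with $\Gamma$ continuous. For $c=2\cos\psi$, the integral $\int\Gamma(c,\omega)\,d\sigma$ is a positive multiple of
$$
\E\big(\mu Y(e_1)^2+\mu Y(e_2)^2-2Y(e_1)Y(e_2)\big)=2\big(\mu-P_{n,k}(\mu)\big)<0.
$$
The radial function of $K+_\theta L$ is $c+\epsilon^2\Gamma(c,\omega)/|G'(c)|+o(\epsilon^2)$. So $|K+_\theta L|<c^n$ for small $\epsilon\neq0$, which proves \eqref{eq:criterion}.

For $n=2$ we have $P_{2,k}(\mu)=\cos2k\psi$. If $\pi/(2\psi)$ is not an integer, there is an odd $k$ with $|2k\psi-2\pi|<2\psi$, and then $\cos2k\psi>\mu$. Since $A_2>1$, we have $\Phi_2(\theta)=b_2(\theta^\frac12)$ for all small $\theta$. Hence $\varphi_2(\theta)<\Phi_2(\theta)$ for all small $\theta>0$ outside a countable set.

For $n=3$ we have $G(2b)=1-\frac32b+\frac12b^3$. Thus $\theta=\frac7{125}$ corresponds to $\cos\psi=\frac45$ and $\mu=\frac7{25}$. Here
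$$
P_{3,5}(\mu)-\mu=\tfrac78\,\mu(1-\mu^2)(1-9\mu^2)>0,
$$
and $A_3(1-\theta^\frac13)>1.35\cdot0.6>\frac45$. Therefore $\varphi_3(\theta)<\frac45=\Phi_3(\theta)$.
\end{proof}

\end{document}
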